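# The equilibrium states of a Bose gas with a generic pair interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gibbs states of the Bose gas in $\mathbb R^d$, $d\ge2$, with a fixed repulsive pair potential. The Hamiltonian is not truncated, and neither weak coupling nor low density is assumed. For a dense $G_\delta$ set of even non-negative Schwartz potentials we prove that, at almost every temperature and at *every* density, the canonical and grand-canonical Gibbs states converge in the thermodynamic limit to the same state. At most two phases coexist, up to symmetry. In each phase the condensate has a sharp density and enters the generating functional through the Bessel factor of Araki and Woods. Thus a generic interaction removes the inequivalence of ensembles that accompanies condensation in the perfect gas. The proof rests on a rigidity theorem: for a generic pair potential, the pair correlation function determines all reduced density matrices.

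## 1. Introduction and setup of the problem

The Gibbs states of the Perfect Bose Gas (PBG) were found by Araki and Woods [1], Cannon [2], and Lewis and Pulè [3]. Above the critical density they depend on the ensemble. A condensate of density $\rho_0$ contributes to the generating functional the factor $J_0(\sqrt{2\rho_0}|\hat h_0|)$ in the canonical ensemble and $\exp(-\frac12\rho_0|\hat h_0|^2)$ in the grand-canonical one, where $\hat h_0=\int h$. In a model with diagonal interaction, Bru, Nachtergaele and Zagrebnov [4] linked this loss of *strong equivalence* to condensation by saturation. A condensate governed by the interaction gives there the Bessel factor in both ensembles. Behind these calculations lies the question whether a gas with a true two-body force has a well-defined equilibrium state, independent of the ensemble. We answer it for generic repulsive forces.

Let $\Lambda$ be a rectangular torus of dimension $d\ge2$ and volume $V$. In the limit $\lim_\Lambda$ all sides tend to infinity, at arbitrary rates. The Hamiltonian is
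$$H_N=-\sum_{i=1}^N\Delta_i+\sum_{i<j}v_\Lambda(x_i-x_j),\tag{1.1}$$
where the subscript $\Lambda$ denotes periodization. The potential belongs to
$$\mathcal V=\{v\in\mathcal S(\mathbb R^d):\ v(x)=v(-x)\ge0,\ v(0)>0\}.$$
With the Schwartz topology this is a Baire space.

The following is known about such systems.

- The free energy and the pressure exist and are Legendre transforms of each other [5]. This is the *weak* equivalence of ensembles.
- At small fugacity the reduced density matrices converge [6]. At arbitrary fugacity, infinite-volume states have been constructed by compactness [7, 8].
- Equivalence of ensembles holds when a mean-field repulsion proportional to $N^2/V$ is present [9, 10]. The Gibbs state has also been determined in the mean-field scaling [11].
- A recent preprint [12] proves condensation at positive temperature for dilute hard spheres.

To our knowledge, neither convergence of the states nor strong equivalence was known at all densities for any non-zero pair potential in $d\ge2$. We prove that for $v$ in a dense $G_\delta$ subset of $\mathcal V$ and almost every inverse temperature $\beta$:

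- at every density $\rho>0$, both ensembles converge to one state $\omega_\rho$ (Theorem 5.2);
- $\omega_\rho$ is a pure phase up to symmetry, or the lever-rule mixture of two such phases, and in each phase the condensate gives the Bessel factor (Theorem 5.3).

Two remarks are in order. The first concerns the Gibbs phase rule. The generic uniqueness theorems for lattice systems [13, 14] use spaces of interactions containing *all many-body potentials*, so that every observable is conjugate to a coupling constant. If only the pair potential may vary, convexity controls only the pair correlation function [15]. Our main step, Theorem 4.1, is that for generic $v$ this function determines the whole state, including its off-diagonal part. This differs from Henderson's theorem [16], which recovers the potential from the pair correlation.

The second remark concerns the method. A generic potential contains weak ripples of arbitrarily high wave number $k$. The response to a ripple lasts an imaginary time $k^{-2}$, so it can be computed without knowing the infrared behaviour of the gas. Resonances between ripples express $(n+1)$-point functions through $n$-point functions, and the corrections in $1/k$ reveal the momenta. That large momentum transfer measures the momentum distribution is an idea of Hohenberg and Platzman [17].

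Section 2 introduces the limit states. The response to a ripple is calculated in Section 3 and used in Section 4 to prove rigidity. Section 5 contains the main theorems and Section 6 some concluding remarks. The a priori estimates and two thermodynamic facts are proved in Appendix A.

## 2. Generating functionals and limit states

For $h\in C_0^\infty(\mathbb R^d)$ and $x,y\in\mathbb R^{dn}$ put
$$E(h)=\langle e^{i(a(h)+a^*(h))/\sqrt2}\rangle,\qquad \gamma_n(x;y)=\langle a^*(y_1)\cdots a^*(y_n)a(x_n)\cdots a(x_1)\rangle .$$
In a gauge-invariant state,
$$E(h)=e^{-\|h\|^2/4}\sum_{n\ge0}\frac{(-1/2)^n}{n!^2}\,(h^{\otimes n},\gamma_nh^{\otimes n}).\tag{2.1}$$
We call kernels *symmetric* if they are invariant under the inversion $(x,y)\mapsto(-x,-y)$ and the transposition $(x,y)\mapsto(y,x)$. The Gibbs states of (1.1) have symmetric, translation-invariant kernels.

Let $\phi(x)=(1+x^2)^{-(d+1)/2}$ and $\|v\|_j=\max_{|\alpha|\le j}\sup|\partial^\alpha v|/\phi$. For $J\in\mathbb N$, let $\mathcal V_J$ be the open set of $v\in\mathcal V$ with $\int v<J$ and $v>1/J$ on $\{|x|\le1/J\}$. We work under the conditions
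$$v\in\mathcal V_J,\qquad 1/J\le\beta\le J,\qquad N\le JV,\qquad\text{all sides of }\Lambda\text{ at least }1.\tag{2.2}$$

Let $\mathsf S$ be the symmetrizer on $L^2(\Lambda^N)$ and $Z_N=\operatorname{Tr}\mathsf Se^{-\beta H_N}$. The Feynman–Kac formula defines a probability measure, with expectation $\mathbb E$, on labelled paths $x_i(t)$, $|t|\le\beta/2$. We use the window $I=[-b,b]$ with $b=\beta/(2d+4)$. Given their endpoints, the paths on $I$ are independent Brownian bridges with generator $\Delta$, weighted by $e^{-W}$, where
$$W(x)=\int_I\sum_{i<j}v_\Lambda(x_i(t)-x_j(t))\,dt .$$
Increments of paths are measured after lifting to $\mathbb R^d$. Put
$$Y_i=(\operatorname{diam}x_i(I))^2+\int_I\sum_j\phi_\Lambda(x_i(t)-x_j(t))\,dt .$$

**Lemma 2.1.** *Uniformly under (2.2):*

*(a) $\langle e^{c\mathcal N}\rangle\le C$ for $\mathcal N=\sum_j\phi_\Lambda(x_j)$.*

*(b) $\mathbb E\sum_if(x_i)\le C\int f\,d\mathbb W$ for $f\ge0$, where $\mathbb W$ is Wiener measure on $I$ with Lebesgue-distributed starting point.*

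*(c) For all unit cubes $Q_a$ and times $t_a\in I$,*
$$\mathbb E\prod_{a=1}^n\ \sum_{i:\,x_i(t_a)\in Q_a}e^{c_nY_i}\le C_n .$$

The proof is in A.1. We shall apply (c) to sums over tuples of paths in which each path is either confined to a bounded set at some time, or tied to an earlier member of the tuple by a factor $\phi_\Lambda(x_i(t)-x_j(t))$. Summation over cubes shows that such a sum has bounded moments if the summand grows polynomially in the $Y_i$. A factor $e^{c\sum Y_i}$ with small $c$ is also allowed. We call this the *moment bound*.

An *observable of order $s$* is an $n$-particle operator $A=\sum_{|\alpha|\le s}F_\alpha(x)\partial^\alpha$ with Schwartz coefficients. It is *local* if they have compact support. Its expectation is $\int[A_x\gamma_n(x;y)]_{y=x}\,dx$. We write $p=-i\partial$ for the momenta and $\tau_z$ for translations. The factors of $A\otimes A'$ act on different particles.

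The kernel $\gamma_n(x+\xi;x)$ is represented by paths of which $n$, labelled $\mathbf i=(i_1,\dots,i_n)$, jump by $\xi$ at time zero. Let $x^\xi$ be obtained from a continuous configuration by shifting these paths by $\xi$ on $(0,b/2]$, with the shift decreasing linearly to zero on $[b/2,b]$. The Cameron–Martin formula gives $\langle A\rangle=\mathbb EX_A$ for local $A$, where
$$X_{F\partial^\alpha}=\sum_{\mathbf i}F(x_{\mathbf i}(0))\,\partial_\xi^\alpha R_\xi\big|_{\xi=0},\tag{2.3}$$
$$\log R_\xi=\frac{\xi\cdot(x_{\mathbf i}(b)-x_{\mathbf i}(b/2))}{b}-\frac{\xi^2}{2b}+W(x)-W(x^\xi).$$
The sum runs over distinct labels. Derivatives in $y$ are represented by shifting the negative-time halves of the paths. The derivatives of $\log R_\xi$ of order $j\ge1$ at zero are bounded by
$$C_n^j(1+\|v\|_j)\Big(1+\sum_aY_{i_a}\Big).\tag{2.4}$$

Consider the condition
$$\text{for arbitrarily large }K\in\mathbb N:\qquad\|v\|_j<K^{j+1}\ \text{ for all }j\le e^{K^5}.\tag{2.5}$$
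It defines a $G_\delta$ set. This set is dense, since it contains all $v\in\mathcal V$ with compactly supported Fourier transform, and convolution with non-negative mollifiers of this kind approximates any $v$.

**Lemma 2.2.** *Every derivative of $\gamma_n$ is bounded uniformly in $x,y,\Lambda,N$. If $K$ is as in (2.5), then*
$$|\partial^\alpha\gamma_n|\le(C_nK^4j)^j\qquad\text{for }dn\le j=|\alpha|\le\tfrac14e^{K^5}.\tag{2.6}$$

*Proof.* By (2.4) and the moment bound, every mixed derivative of $\gamma_n$, restricted to $y=x$, has bounded $L^1$ norm on unit cubes. Sobolev's inequality gives a uniform bound at the cost of $dn$ further derivatives. Off the diagonal we use positivity:
$$|\partial_x^\alpha\partial_y^{\alpha'}\gamma_n(x;y)|^2\le\partial_x^\alpha\partial_y^\alpha\gamma_n(x;x)\ \partial_x^{\alpha'}\partial_y^{\alpha'}\gamma_n(y;y).$$

Under (2.5), the Taylor series of $R_\xi$ up to order $e^{K^5}$ is majorized by that of $\exp\{2K(1+\sum Y_{i_a})(e^{CK\tau}-1)\}$, where $\tau$ is the sum of the components of $\xi$. Taking $\tau=c/K^2$ bounds the derivatives of order $j$ by $C\,j!\,(CK^2)^je^{c_n\sum Y_{i_a}}$. Hence $|\partial^\alpha\gamma_n|\le\sqrt{(2j+2dn)!}\,(CK^2)^{j+dn}$, which gives (2.6). ∎

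The Denjoy–Carleman theorem [18, Theorem 1.3.8] states that a function on a line with $|f^{(j)}|\le M_j$ and $\sum M_j^{-1/j}=\infty$ is determined by its Taylor series at one point. Under (2.6) this sum is at least $cK$ for arbitrarily large $K$. So a linear combination of functions obeying (2.6) vanishes if its Taylor series at the origin does.

A *limit state* $\omega$ is a limit, along a sequence of tori, of mixtures of canonical states with fixed $v,\beta$ and bounded $N/V$. By Lemma 2.2, every such sequence has a subsequence along which all $\gamma_n$ converge in $C^\infty_{\rm loc}$. The generating functionals then converge by (2.1), because $(h^{\otimes n},\gamma_nh^{\otimes n})\le C_h^nn!$ by Lemma 2.1(a).

We also need macroscopic averages. Fix an even $\varphi\in C_0^\infty(\mathbb R^d)$ with $\varphi\ge0$, $\varphi(0)>0$ and $\int\varphi=1$. For local $D$ put
$$D_R=\int\varphi(z)\,\tau_{Rz}D\,dz,\qquad\omega^D(A)=\lim_{R\to\infty}\omega(A\otimes D_R),\qquad\omega^1=\omega .$$
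Limits in $R$ are taken along a fixed ultrafilter. The functional $\omega^D$ has smooth, translation-invariant kernels obeying the bounds of Lemma 2.2.

The variables $X_{D_R}$ have moments bounded uniformly in $R$. Moreover,
$$X_{A\otimes D^1_R\otimes\cdots\otimes D^l_R}-X_AX_{D^1_R}\cdots X_{D^l_R}\longrightarrow0\quad\text{in }L^2\tag{2.7}$$
when first $\Lambda$ and then $R$ tend to infinity. Indeed, the difference comes from coinciding labels and from derivatives of $W$ with respect to particles of two different factors. Both contributions decay with the distance between the factors.

Let $\mathsf n=\varphi(x)$ and $\mathsf j=\varphi(x)\,e\cdot p$, with $e\in\mathbb R^d$, be the one-particle density and current.

**Lemma 2.3.** *Let $\delta$ be a linear combination of functionals $\omega^D$, and let $A$ be a local observable of $n\ge1$ particles.*

*(a) $\lim_R\delta(A\otimes\mathsf j_R\otimes D_R^1\otimes\cdots\otimes D^l_R)=0$.*

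*(b) If $\lim_R\delta(A\otimes\mathsf n_R^{\otimes l})=0$ for all large $l$, then $\delta(A)=0$.*

*Proof.* (a) Let $\mathcal J$ be the sum of $\mathsf j_R$ over all particles. The variable $X_{\mathsf j_R}$ is purely imaginary. By Lemma 2.2 and (2.7),
$$0\le\langle\mathcal J^*\mathcal J\rangle=\langle\mathsf j_R\otimes\mathsf j_R\rangle+o(1)=-\mathbb E|X_{\mathsf j_R}|^2+o(1).$$
So $X_{\mathsf j_R}\to0$ in $L^2$, and (a) follows from (2.7).

(b) For each $\omega^D$ consider the complex measures $\mathbb E[X_AX_{D_{R'}};\,X_{\mathsf n_R}\in dr]$. They have uniformly exponential tails by Lemma 2.1(a).

They also have little mass near zero. The variable $X_A$ vanishes unless a fixed bounded set $Q$ is occupied. If $X_{\mathsf n_R}\le\epsilon$, a ball of radius $cR$ contains at most $C\epsilon R^d$ particles. Averaging over translations by at most $cR/4$ therefore gives $\mathbb P(Q\text{ occupied},\,X_{\mathsf n_R}\le\epsilon)\le C\epsilon$.

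Take the limits in $\Lambda,R',R$ and form the linear combination. We obtain a measure $m$ on $(0,\infty)$ with exponential tails, total mass $\delta(A)$, and moments $\lim_R\delta(A\otimes\mathsf n_R^{\otimes l})$. For large $l$ all moments of $r^lm(dr)$ vanish. Hence $m=0$. ∎

## 3. Gibbs states and oscillating potentials

Fix a countable family $\mathcal F$ of non-negative $C_0^\infty$ functions, closed under sums and inversion. We require that, for every open ball with rational centre and radius in any dimension, it contains a function positive exactly on that ball. Let $\mathcal O$ consist of $1$, the observables $F\partial^\alpha$ with $F\in\mathcal F$, and their transposes. For given $v$, let $\mathcal L$ be the span of all $\omega^D$ with $\omega$ a limit state and $D\in\mathcal O$.

A *probe* consists of a function $F\in\mathcal F$ of $n$ *tagged* particles, a homogeneous polynomial $P(p)$ in their momenta with rational coefficients, and $r\le3$ *bonds* $(i_a,j_a)$. Each bond carries an even cutoff $\chi_a\in\mathcal F$ and a vector $e_a\in\mathbb Q^d\setminus\{0\}$. Define $\theta_a$ by $\theta_a\cdot x=e_a\cdot(x_{i_a}-x_{j_a})$. Put $\theta_K=\sum_{a\in K}\theta_a$ and $\theta=\theta_{\{1,\dots,r\}}$. We allow four kinds of probe.

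- **(I)** The bonds are $(a,n+1)$, $a=1,2,3$, with $(e_1,e_2,e_3)=(e,2e,-3e)$.
- **(I′)** $n=2$, and the bonds are $(1,3),(2,3)$, with $e_2=-e_1$ and $\chi_2=\chi_1$.
- **(II)** There is one bond, joining two tagged particles.
- **(II′)** There are two bonds $(i,l),(j,l)$ on three tagged particles, with $e_1,e_2$ linearly independent.

In (I) and (I′) we require $P=1$, and $x_i-x_j\notin\operatorname{supp}\chi_a$ for all $a$, all $i\ne j\le n$ and all $x\in\operatorname{supp}F$. Here $\theta$ has no component on particle $n+1$. In (II) and (II′) we require $P$ to commute with each $e^{i\theta_a\cdot x}$. Put
$$A_k=F\,e^{ik\theta\cdot x}P(p),\qquad w_k(x)=2k^{-m}\sum_a\chi_a(x)\cos(ke_a\cdot x).$$
In case (I′) only one of the two equal terms of $w_k$ is kept.

We calculate $\langle A_k\otimes\tau_zD\rangle$ for the potential $v=v_0+w_k$, with $|z|$ large and $\Lambda$ larger still. The particles of $D$ also count as tagged. Let $\sigma$ be the order of $A_k\otimes D$ and fix $s\ge0$. We take $m$ large depending on $\sigma,s$, and then $M$ large depending on $m$. A term is *negligible* if it is $O(k^{-rm-2r-s-1})$, uniformly under (2.2), in $z$, and for bounded $\|v_0\|_M$. Note that $\|v\|_m$ is then bounded too.

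**1°.** Write $W=W^0+W^1$, where $W^1$ is the $w_k$-interaction of the pairs containing a tagged particle. In (2.3), expand $e^{-W^1(x^\xi)}$ to order $r$. We have $|W^1|\le Ck^{-m}\sum_aY_{i_a}$, and each $\xi$-derivative costs at most a factor $k$. By the moment bound the remainder is $O(k^{-(r+1)m+\sigma})$, which is negligible.

The term of order $l\le r$ is a sum and time integral of products of $l$ *vertices*
$$k^{-m}\chi_a(x_i(t)-x_j(t))\,e^{\pm ike_a\cdot(x_i(t)-x_j(t))},\qquad i\text{ tagged}.$$
Its weight $e^{-W^0}$ depends on the tagged paths only through $v_0$.

**2°.** Fix the vertices and their times. There is $q\in\{0,\dots,r\}$ such that no vertex has $q/k<|t|\le(q+1)/k$. Call the vertices with $|t|\le q/k$ *inner*. The *net frequency* of a particle is the sum of the wave vectors it receives from $A_k$ and from the inner vertices.

Call a vertex *forbidden* if it joins two tagged particles with $x_i-x_j\notin\operatorname{supp}\chi_a$ throughout the support of the observable. A forbidden inner vertex forces a tagged path to move a fixed distance in time $r/k$. Such terms are $O(e^{-ck})$ by Lemma 2.1(b) and the Schwarz inequality.

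Suppose a tagged particle $i$ has non-zero net frequency. Its modulus $\nu$ is then at least $ck$. Shift $x_i$ in the direction of this frequency by the trapezoid $g(t)$ of modulus $1$ for $|t|\le q/k$ and $0$ for $|t|\ge(q+1)/k$. Let $\Theta$ be the total phase and $G$ the remaining factors, including $e^{-W^0}$. Gaussian integration by parts for the bridge gives
$$\int e^{i\Theta}G=\Big(\frac i\nu\Big)^j\int e^{i\Theta}(\partial_g-\Xi)^jG,\qquad\Xi=\frac12\int\dot g\cdot dx_i .\tag{3.1}$$
Here $\partial_g\Xi=k$, and $\Xi/\sqrt k$ is standard Gaussian under $\mathbb W$. The derivatives $\partial_g$ fall on coefficients, cutoffs and $v_0$. Lemma 2.1(b) and the moment bound show that the term is $O(k^{\sigma-j/2})$ for $j\le M-\sigma$. It is negligible.

In the term of order $r$ we may replace $W^0$ by $W$, with an error $O(k^{-(r+1)m+\sigma})$. After this replacement, (3.1) applies to untagged particles as well, with $j\le m-\sigma$. It gives $O(k^{-rm+\sigma-j/2})$ whenever some particle has non-zero net frequency. This too is negligible.

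**3°.** Fewer than $r$ allowed vertices leave a non-zero frequency on a tagged particle. Moreover, $r$ allowed vertices cancel all frequencies only if they are the bonds of the probe, with factors $\chi_ae^{-ik\theta_a\cdot x}$.

For (II) this is evident, and for (II′) it follows from linear independence. For (I) and (I′), each of the particles $1,\dots,r$ needs its own vertex with an untagged partner, and its frequency determines the vertex. A partner met only once has non-zero frequency. Since $r\le3$, all partners coincide, and we label this particle $n+1$.

Only the bonds remain, with coefficient $(-k^{-m})^r$. Their contribution is negligible unless all their times are $O(1/k)$. We may therefore order these times together with the time $0$, and insert a factor $\zeta(s_j)$ for each of the $r$ successive gaps $s_j$. Here $\zeta$ is smooth, equals $1$ near $0$, and vanishes beyond $b/8$.

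**4°.** Let $H=H_N$ and $H(\kappa)=H+2\kappa\cdot p+\kappa^2$. Move all phase factors towards $A_k$, where they cancel. Apart from paths that travel round the torus, whose contribution vanishes with $\lim_\Lambda$, the integrand for a given ordering becomes
$$Z_N^{-1}\sum_{\rm labels}\operatorname{Tr}\Big[\mathsf Se^{-(\beta-\sum s_j)H}\,O_0\,e^{-s_1H(\kappa_1)}O_1\cdots e^{-s_rH(\kappa_r)}O_r\Big].\tag{3.2}$$
One of the $O_j$ is $FP\otimes\tau_zD$, and the others are the cutoffs. Further, $\kappa_j=\pm k\theta_K\neq0$, where $K$ is the set of bonds separated from $A_k$ by the $j$-th gap. The signs are opposite on the two sides of $A_k$.

Expression (3.2) is bounded uniformly in the $\kappa_j$ and $s_j$. This remains so if the cutoffs are replaced by differential operators of bounded order, with further particles attached by derivatives of $v$. To see this, represent each derivative by a shift of the later part of the paths, as in (2.3). The $\kappa_j$ contribute a factor of modulus one that depends only on the increments over the gaps, and the shifts leave these unchanged. The moment bound then applies.

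Denote (3.2) with $O_r=O$ by $G_O(s_r)$, and put $\kappa=\kappa_r$. Cyclicity of the trace gives
$$G_O'=-\kappa^2G_O+G_{\mathcal KO},\qquad\mathcal KO=[O,H]-2(\kappa\cdot p)O .$$
Consequently
$$\int_0^\infty\zeta G_O=\kappa^{-2}\Big(\zeta(0)G_O(0)+\int_0^\infty\zeta'G_O+\int_0^\infty\zeta G_{\mathcal KO}\Big).$$
All derivatives of $\zeta$ vanish at zero. Iterating $l=2r+s+1$ times we obtain
$$\int_0^\infty\zeta G_O=\sum_{j<l}|\kappa|^{-2j-2}G_{\mathcal K^jO}(0)+O(k^{-l}).\tag{3.3}$$
At $s_r=0$ the last operator merges with its neighbour. We repeat the step until we reach $A_k$, and do the same from the left.

In (3.3), a factor $\kappa\cdot p$ comes with the power $k^{-1}$ and raises the order by one. A commutator with $H$ comes with $k^{-2}$ and raises the order by at most one. So at each power of $k$ the terms of highest order contain no commutator. They are obtained by expanding the denominators $\kappa^2+2\kappa\cdot p$, that is, by expanding $k^{-2r}T(p/k)$, where
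$$T(p)=\sum_{K\subset\{1,\dots,r\}}t_K(p)\,t_{K^c}(-p),\qquad t_\emptyset=1,\qquad t_K(p)=\frac{\sum_{a\in K}t_{K\setminus\{a\}}(p)}{\theta_K^2+2\theta_K\cdot p}.\tag{3.4}$$
Finally, terms in which a commutator attaches a particle of $\tau_zD$ vanish as $|z|\to\infty$, by Lemma 2.2.

Let $T_j$ be the Taylor term of degree $j$ of $T$. Steps 1°–4° prove the following.

**Proposition 3.1.** *Fix a probe, $s$, $J$ and $D$. For every sufficiently large $m$ there is $M$ such that*
$$\Big|(-1)^rk^{rm+2r}\omega^D(A_k)-\sum_{j=0}^sk^{-j}\omega^D(B_j)\Big|\le Ck^{-s-1}\tag{3.5}$$
*for all limit states of $v=v_0+w_k$ obeying (2.2). The constant is uniform in $k$ and for bounded $\|v_0\|_M$. Here $B_j$ is independent of $\omega$ and $D$. It equals $F\prod_a\chi_a(x_{i_a}-x_{j_a})\,PT_j$ plus finitely many observables of order less than $\deg P+j$.*

**Corollary 3.2.** *There is a dense $G_\delta$ set $\mathcal R_1\subset\mathcal V$ on which (2.5) and the following statement hold, for every probe, every $s\ge0$ and every $\delta\in\mathcal L$. If $\delta(A_k)=0$ for all $k$, and $\delta$ vanishes on observables of order less than $\deg P+s$, then*
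$$\delta\Big(F\prod_a\chi_a\,PT_s\Big)=0 .$$

*Proof.* Fix a probe, $s$ and $J$. Consider those $v\in\mathcal V_J$ for which, with some $m$ and $k$, the left side of (3.5) is at most $k^{-s}/J$. We require this for all limit states obeying (2.2) and for the first $J$ elements of $\mathcal O$.

This set has dense interior in $\mathcal V_J$. Indeed, any non-empty open subset contains a strictly positive $v_*$. For $m$ large it also contains $v_*+w_k$ for all large $k$. Choose $k>CJ$, with $C$ the constant for $\|v_0\|_M<\|v_*\|_M+1$. Then a neighbourhood of $v_*+w_k$ belongs to our set.

There are countably many choices of probe, $s$ and $J$. Hence a generic $v$ belongs to all these sets once $J$ is large. For such $v$, multiplying (3.5) by $k^s$ gives $|\delta(F\prod\chi_aPT_s)|\le C_\delta/J$ for all large $J$. ∎

## 4. Gibbs states and the pair correlation

The following theorem holds at all temperatures.

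**Theorem 4.1.** *Let $v\in\mathcal R_1$, and let $\delta\in\mathcal L$ be symmetric. If the two-particle kernel of $\delta$ vanishes on the diagonal, then all its kernels with $n\ge1$ vanish. In particular, two limit states with the same pair correlation function coincide.*

*Proof.* By Denjoy–Carleman, it suffices to show that $\delta$ vanishes on all observables. We use induction on the order.

**1°. Order zero.** Let $\delta_n$ be the diagonal of the $n$-th kernel, a continuous function. Suppose $\delta_n=0$ for some $n\ge2$. Corollary 3.2 with $s=0$ gives, since $T_0>0$,
$$\int F(x_1,\dots,x_n)\prod_{a\le r}\chi_a(x_a-x_{n+1})\,\delta_{n+1}(x)\,dx=0\tag{4.1}$$
for probes of kinds (I) and (I′). Take $y\in\mathbb R^{d(n+1)}$ whose differences $y_i-y_j$, $i\ne j$, are all distinct. Concentrate $F$ near $(y_1,\dots,y_n)$.

For $n\ge3$, concentrate $\chi_a$ near $\pm(y_a-y_{n+1})$. The support condition holds. Each of the three cutoffs confines $x_{n+1}$ near $y_{n+1}$ or $2y_a-y_{n+1}$, and only the first point is common to all three. Shrinking the supports gives $\delta_{n+1}(y)=0$.

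For $n=2$, take $y_1,y_2,y_3$ not collinear, and concentrate $\chi_1$ near the four points $\pm(y_1-y_3)$, $\pm(y_2-y_3)$. Then $x_3$ lies near $y_3$ or near $y_1+y_2-y_3$. The two triangles are related by an inversion, a translation and a permutation, so $\delta_3$ has the same value on both. Hence $\delta_3(y)=0$.

By continuity $\delta_n=0$ for all $n\ge2$. Lemma 2.3(b) gives $\delta_1=0$.

**2°. Relations at order $s$.** Suppose $\delta$ vanishes on observables of order less than $s$. The transpose of an observable $A$ of order $s$ is $(-1)^sA$ up to lower order. This settles odd $s$, so let $s\ge2$ be even.

For a probe of kind (II), put $a=\theta^2$ and $y=2\theta\cdot p$. Then (3.4) reads
$$T=\frac1{a+y}+\frac1{a-y},$$
and every $T_{2j}$ is a non-zero multiple of $y^{2j}$. Let $\pi_i=e\cdot p_i$ for a fixed vector $e$. The sum $\pi_i+\pi_l$ commutes with the phase of the bond $(i,l)$. Corollary 3.2 therefore shows that $\delta$ annihilates
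$$(\pi_i-\pi_l)^{2j}(\pi_i+\pi_l)^cP,\qquad j\ge1.\tag{4.2}$$
Here and below, $P$ depends only on the momenta of the other particles, and the total degree is $s$.

For a probe of kind (II′), use the same notation for each bond and put $g=2e_1\cdot e_2$. Then
$$T=T^{(1)}T^{(2)}-\sum_\pm\frac{g}{(a_1\pm y_1)(a_2\pm y_2)\big(a_1+a_2+g\pm(y_1+y_2)\big)},$$
where $T^{(1)},T^{(2)}$ are the one-bond functions. The coefficient of $y_1y_2$ is $-g$ times a positive number. The squares $y_1^2,y_2^2$ are covered by (4.2). Hence $\delta$ annihilates
$$\big(e_1\cdot(p_i-p_l)\big)\big(e_2\cdot(p_j-p_l)\big)P .\tag{4.3}$$
By continuity, (4.2) and (4.3) hold for all real vectors and with arbitrary coefficient functions.

**3°. Distant particles.** Fix $F\in C_0^\infty(\mathbb R^{dn})$ and adjoin $L\ge s+2$ *distant* particles. For a homogeneous polynomial $f$ of degree $s$ in all $n+L$ momenta, write $f\sim0$ if
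$$\lim_R\delta\big((F\otimes\mathsf n_R^{\otimes L})f(p)\big)=0 .$$
The polynomials (4.2) and (4.3) are $\sim0$. By Lemma 2.3(a), so is every polynomial that is linear in the momentum of a distant particle. The limit is also invariant under permutations of the distant particles.

We claim that $f\sim0$ for every $f$. It suffices to treat products $\prod_i(e_i\cdot p_i)^{c_i}$. We use downward induction on the number of particles with $c_i>0$, which is at most $s$. There are always two distant particles $l,l'$ that do not occur in $f$.

Suppose first that all $c_i\le1$, so that $f=(e_i\cdot p_i)(e_j\cdot p_j)P$. By (4.2), for any $e$,
$$2\pi_l^2P\sim(\pi_l^2+\pi_{l'}^2)P\sim2\pi_l\pi_{l'}P\sim0 .$$
Polarization gives $(e_i\cdot p_l)(e_j\cdot p_l)P\sim0$. Expanding (4.3) and dropping the terms linear in $p_l$, we get $f\sim0$.

Next let $f=\pi_i^cP$ with $c\ge2$. The polynomial
$$\big(\pi_i^c+\pi_l^c-2^{1-c}(\pi_i+\pi_l)^c\big)P$$
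is a combination of the polynomials (4.2). Its mixed terms involve one more particle than $f$, so they are $\sim0$ by induction. As $1-2^{1-c}\ne0$, we get $(\pi_i^c+\pi_l^c)P\sim0$. The same holds for the pairs $(i,l')$ and $(l,l')$. These three relations give $f\sim0$, which proves the claim.

In particular $\lim_R\delta(A\otimes\mathsf n_R^{\otimes L})=0$ for every local $A$ of order $s$ and every $L\ge s+2$. Lemma 2.3(b) gives $\delta(A)=0$. Since the kernels are bounded, this extends to Schwartz coefficients. ∎

## 5. Gibbs states and equivalence of ensembles

For $v\in\mathcal V$, the free-energy density $f(\rho)$ exists and is convex on $(0,\infty)$. The pressure exists and equals $\mathfrak p(\mu)=\sup_\rho\{\mu\rho-f(\rho)\}$, which is finite for all $\mu$ by superstability. See [5, §3.5] for Dirichlet boxes and A.2 for the passage to tori. Each $\rho>0$ belongs to an interval $\partial\mathfrak p(\mu)=[\rho_-,\rho_+]$, which may be a single point. By (A.1), $\rho_->0$.

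Fix a countable set of even real functions $u$, dense among the even real functions in $C_0^\infty(\mathbb R^d)$. If $v>0$ on $\operatorname{supp}u$, then $v+tu\in\mathcal V$ for small $|t|$. Its pressure $\mathfrak p(\mu,t)$ is jointly convex.

**Lemma 5.1.** *There is a dense $G_\delta$ set $\mathcal R_2$ of strictly positive potentials with the following property. For $v\in\mathcal R_2$ and almost every $\beta$, for all $\mu$ and all $u$, distinct points of the subdifferential $\partial\mathfrak p(\mu,0)\subset\mathbb R^2$ have distinct first coordinates.*

*Proof.* First fix $v,u,\beta$. Call $t$ *bad* if, for some $\mu$ and $\rho$, the set $\partial\mathfrak p(\mu,t)$ contains a segment $\{\rho\}\times[a,a']$ with rational $a<a'$. For two such triples $(\mu,\rho,t)$ with the same $a,a'$, monotonicity of the subdifferential gives
$$(a'-a)|t-t'|\le(\mu-\mu')(\rho-\rho')\le\tfrac14\big|(\mu+\rho)-(\mu'+\rho')\big|^2 .$$
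Thus $t$ is a function of $\mu+\rho$ with Hölder exponent $2$, and such a function has null range. So the bad $t$ form a null set.

Now fix $u$ and $J$. For $v>0$ on $\operatorname{supp}u$, let $\mathcal B(v)$ be the set of $\beta\in[1/J,J]$ for which some $\partial\mathfrak p(\mu,0)$ with $|\mu|\le J$ contains such a segment of length $1/J$, now with arbitrary endpoints. The pressure is jointly continuous in $(\beta,\mu,v)$. This follows from convexity in $(\beta,\beta\mu)$ and from the variational principle, since $\langle\sum_{i<j}\phi_\Lambda(x_i-x_j)\rangle\le CV$.

Hence $\{(v,\beta):\beta\in\mathcal B(v)\}$ is closed, and the measure of $\mathcal B(v)$ is upper semicontinuous in $v$. By the first paragraph and Fubini's theorem, this measure vanishes on a dense set. It therefore vanishes on a dense $G_\delta$ set. Intersect over $u$ and $J$. ∎

From now on $v\in\mathcal R=\mathcal R_1\cap\mathcal R_2$, and $\beta$ lies outside the null set of Lemma 5.1. Let $\mu_\Lambda(\rho)$ be the chemical potential for which the mean density in $\Lambda$ equals $\rho$.

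**Theorem 5.2.** *For $v$ in the dense $G_\delta$ set $\mathcal R$, for almost every $\beta$, and for every $\rho>0$, there is a state $\omega_\rho$ with generating functional $E_\rho$ such that*
$$\lim_\Lambda E^{\rm can}_{\Lambda,N}(h)=\lim_\Lambda E^{\rm gc}_{\Lambda,\mu_\Lambda(\rho)}(h)=E_\rho(h),\qquad h\in C_0^\infty(\mathbb R^d),\tag{5.1}$$
*whenever $N/V\to\rho$. All reduced density matrices converge as distributions. If $\partial\mathfrak p(\mu)=[\rho_-,\rho_+]$, then*
$$\omega_{(1-\lambda)\rho_-+\lambda\rho_+}=(1-\lambda)\,\omega_{\rho_-}+\lambda\,\omega_{\rho_+},\qquad0\le\lambda\le1.\tag{5.2}$$

*Proof.* Call a limit state an *equilibrium state of density $\rho$* if its approximating states have density tending to $\rho$ and free-energy density $V^{-1}(\langle H\rangle-S/\beta)$ tending to $f(\rho)$. Here $S$ is the entropy. Limit points of the canonical states are of this kind.

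So are the grand-canonical limit points. By convergence of the convex pressures, $\mu_\Lambda(\rho)$ is bounded and its limit points lie in $\partial f(\rho)$. Comparison with the pressure at $\mu_\Lambda+2/\beta$ shows that $\langle e^N1_{N>JV}\rangle\to0$ for $J$ large. The sectors $N>JV$ can therefore be discarded.

It remains to prove that the equilibrium state of density $\rho$ is unique. Fix $\mu\in\partial f(\rho)$ and put
$$U=\tfrac12\,\varphi\Big(\frac{x_1+x_2}2\Big)u(x_1-x_2).$$
Then $\omega(U)$ is the $u$-energy per unit volume. Use the approximating states as trial states for the parameters $\mu'$ and $v+tu$. This gives
$$\mathfrak p(\mu',t)\ge\mathfrak p(\mu,0)+(\mu'-\mu)\rho-t\,\omega(U).$$
Thus $(\rho,-\omega(U))\in\partial\mathfrak p(\mu,0)$. By Lemma 5.1, $\omega(U)$ is determined by $\rho$ for every $u$. So is the pair correlation function, and by Theorem 4.1 so is $\omega$.

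Finally, $f$ is affine on $[\rho_-,\rho_+]$. The right side of (5.2) is therefore an equilibrium state of the stated density, and uniqueness gives (5.2). ∎

We next describe the states $\omega_{\rho_\pm}$. These are all the states $\omega_\rho$ whose density is not interior to a coexistence interval. Let $\rho_0\ge0$ be the mass at $k=0$ of the momentum distribution of $\omega_\rho$. It is the generalized condensate density of van den Berg, Lewis and Pulè [19]. Write $h^R(x)=R^{-d}h(x/R)$.

**Theorem 5.3.** *Let $\rho=\rho_-$ or $\rho=\rho_+$.*

*(i) The state $\omega_\rho$ is a pure phase up to symmetry, in the sense that*
$$\lim_{R\to\infty}\int\varphi(z)\,\operatorname{Sym}\gamma_{n+n'}(x,x'+Rz;\,y,y'+Rz)\,dz=\gamma_n(x;y)\,\gamma_{n'}(x';y').\tag{5.3}$$
*Here $\operatorname{Sym}$ averages over the substitutions $(x',y')\mapsto\pm(x',y'),\ \pm(y',x')$.*

*(ii) Its condensate has a sharp density and a uniformly distributed phase:*
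$$\lim_{R\to\infty}E_\rho(h^R)=J_0\big(\sqrt{2\rho_0}\,|\hat h_0|\big).\tag{5.4}$$

*Proof.* (i) In $\omega=\omega_\rho$ the particle positions form a stationary point process. Let $\bar n$ and $\bar U$ be the space averages of the particle number and of the $u$-energy. They exist in $L^2$ by the ergodic theorem. By Lemma A.1, $(\bar n,-\bar U)\in\partial\mathfrak p(\mu,0)$ almost surely.

In particular $\bar n\in[\rho_-,\rho_+]$. Its mean is an endpoint of this interval, so $\bar n=\rho$ almost surely. By Lemma 5.1, $\bar U$ is constant as well.

Let $D$ be the symmetrization of an element of $\mathcal O$. The functional $\delta=\omega^D-\omega(D)\omega$ belongs to $\mathcal L$ and is symmetric. By translation invariance, (2.7) and the Schwarz inequality,
$$\delta(U)=\lim_R\omega(U_R\otimes D)-\omega(U)\omega(D)=0$$
for every $u$. Theorem 4.1 gives $\delta=0$. Thus the difference of the two sides of (5.3) has zero Taylor series at the origin. It vanishes by (2.6) and Denjoy–Carleman. The ultrafilter was arbitrary, so (5.3) is an ordinary limit.

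(ii) The functional $e^{-\|h\|^2/4}E_\rho(h)$ is continuous and positive definite, being a limit of characteristic functionals of Husimi measures. By Minlos' theorem it equals $\mathbb E\exp\{i\sqrt2\operatorname{Re}\psi(h)\}$ for a stationary complex random field $\psi$. The moments of $\psi$ are the anti-normally ordered expectations in $\omega_\rho$.

By the spectral theorem for translations, $\psi(h^R)\to\alpha\,\overline{\hat h_0}$ in $L^2$. Here $\alpha$ is measurable with respect to the invariant $\sigma$-algebra $\mathcal I$, and $\mathbb E|\alpha|^2=\rho_0$.

For real even $h$, (5.3) with $n=n'=1$ says that $\mathbb E[\,|\psi(h)|^2\mid\mathcal I\,]$ has zero variance. Take $h=\varphi^R$ and let $R\to\infty$. This gives $|\alpha|^2=\rho_0$ almost surely. The phase of $\alpha$ is uniform by gauge invariance. Since $\|h^R\|\to0$, integration over this phase gives (5.4). ∎

## 6. Concluding remarks

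**6.1** In the condensed PBG, the grand-canonical Gaussian factor is a continuous superposition of Bessel factors, weighted by the exponential Kac measure. By Theorems 5.2 and 5.3, a generic interaction leaves at most two terms, with the same weights in both ensembles. The law of the space-averaged density in $\omega_\rho$ has at most the two atoms $\rho_\pm$.

**6.2** The limit state does not depend on how the torus is dilated, although in the PBG the shape decides the *type* of condensation [19]. This agrees with the observation in [4] that the type does not show in the generating functional.

**6.3** Every $v\in\mathcal V$ can be moved into $\mathcal R$ by an arbitrarily small smooth change of the pair potential. Our theorems do not decide whether a prescribed potential has the stated properties. In particular they do not treat radial potentials, which form a nowhere dense subset of $\mathcal V$. Nor do they determine where $\rho_0>0$: they hold whether or not the gas condenses or crystallizes.

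## Appendix A

**A.1** *Proof of Lemma 2.1.* For related grand-canonical estimates see [7]. Put $z=Z_{N-1}/Z_N$. In $Z_N$ keep only the permutations fixing particle $N$, and apply Jensen's inequality to its loop. This gives
$$z\le(N/V)(4\pi\beta)^{d/2}e^{\beta J\int v}\le C .\tag{A.1}$$

For an operator $B$ from the $N$-particle to the $(N-1)$-particle space and $K\in\mathbb R$,
$$\beta\langle B^*(BH_N-H_{N-1}B)\rangle_N\le K\langle B^*B\rangle_N+ze^{-K}\langle BB^*\rangle_{N-1}.\tag{A.2}$$
This form of the energy–entropy inequality [20] follows by expanding in eigenvectors and using $s\le K+e^{s-K}$.

Let $n_p=\langle a_p^*a_p\rangle_N$, and let $n'_p$ be the same quantity for $N-1$ particles. Take $B=a_p$ and $K=\beta p^2/2$, and sum over $p$. Since $v\ge0$, the left side is at least $\beta\sum p^2n_p$. Hence
$$\sum_pp^2n_p\le CV .\tag{A.3}$$

(a) Put $q=\sqrt{\phi_\Lambda}$ and $g=e^{\alpha\mathcal N}$ with $0<\alpha\le1$. Define the Hilbert–Schmidt operators $\Psi(x)=g\,a(x)\,e^{-\beta H_N/2}Z_N^{-1/2}$. Apply (A.2) with $B=g\,a(qV^{-1/2}e^{ipx})$ and $K=\beta p^2$, and sum over $p$. The right side is at most
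$$\beta\int\|\nabla(q\Psi)\|^2dx+C\langle g^2(1+\mathcal N)\rangle_{N-1}.$$

For the left side we use $[a(x),H]=\big(-\Delta_x+\sum_jv_\Lambda(x-x_j)\big)a(x)$ and the IMS localization formula for $g$ and $q$. It equals $\beta$ times
$$\int\|\nabla(q\Psi)\|^2dx+\int\Big(\Psi,\Big[q^2\sum_jv_\Lambda(x-x_j)-|\nabla q|^2-\alpha^2q^2\sum_j|\nabla\phi_\Lambda(x_j)|^2\Big]\Psi\Big)dx .$$
The terms with $\nabla(q\Psi)$ cancel. We have $|\nabla\phi_\Lambda|\le C\phi_\Lambda\le C$. Dividing $\Lambda$ into cells of diameter at most $1/J$ and using the Schwarz inequality, we also get
$$\sum_{i\ne j}\phi_\Lambda(x_i)v_\Lambda(x_i-x_j)\ge c\,\mathcal N^2-C\mathcal N .$$
For small $\alpha$ it follows that
$$\langle g^2(c'\mathcal N^2-C\mathcal N)\rangle_N\le C_1m_{N-1},\qquad m_N=\langle g^2(1+\mathcal N)\rangle_N .$$
Pointwise, $2C_1g^2(1+\mathcal N)\le g^2(c'\mathcal N^2-C\mathcal N)+C_2$. Hence $m_N\le\frac12m_{N-1}+C$. As $m_0=1$, this proves (a).

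(b) Drop the interaction of the selected path during $I$. Since $v\ge0$, its intensity is dominated by $\mathbb W$ times the following function of its endpoints:
$$G(x,y)=Z_N^{-1}\operatorname{Tr}\big[e^{-2bH_{N-1}}a(y)e^{-(\beta-2b)H_N}a^*(x)\big]=V^{-1}\sum_pe^{ip(y-x)}G_p .$$
Expand $G_p\ge0$ in eigenvectors. Since $2b/\beta=1/(d+2)$, the inequality
$$e^{s/(d+2)}\le(1+p^2)+(1+p^2)^{-d-1}e^s$$
gives
$$G_p\le(1+p^2)n_p+z(1+p^2)^{-d-1}(1+n_p').$$
By (A.1) and (A.3), $G\le C$.

(c) By Hölder's inequality and (a), it suffices to take $n=1$. The diameter term in $Y_i$ is controlled by (b). By Jensen's inequality it remains to bound
$$\mathbb E\sum_{i:\,x_i(t_1)\in Q_1}\exp\Big\{c\sum_j\phi_\Lambda(x_i(t)-x_j(t))\Big\}$$
for fixed $t$. Split the sum according to the unit cube $Q$ containing $x_i(t)$. By the Schwarz inequality, (a) and (b), each term is at most $Ce^{-c\operatorname{dist}(Q,Q_1)^2}$. This is summable. ∎

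**A.2** We use localization in Fock space, as in [21]. Divide $\Lambda$ into congruent boxes $B$ with sides in $[\ell,\ell+1]$, and let $B^+$ be $B$ enlarged by $\sqrt\ell$. Choose translates $q_B$ of one smooth function, supported in $B^+$ and equal to $1$ in $B$ at distance more than $\sqrt\ell$ from $\partial B$, such that
$$\sum_Bq_B^2=1,\qquad\sum_B|\nabla q_B|^2\le C/\ell .$$

The isometry $h\mapsto(q_Bh)_B$ maps the Fock space of $\Lambda$ into the tensor product of those of the $B^+$. Let $\sigma_B$ be the marginals of the image of a state $\sigma$. Put $\Omega(\sigma)=\sigma(H-\mu N)-S(\sigma)/\beta$, with Dirichlet Hamiltonians in the boxes. The IMS formula, positivity of $v$ and subadditivity of entropy give
$$\sum_B\Omega(\sigma_B)\le\Omega(\sigma)+C\sigma(N)/\ell .\tag{A.4}$$

Letting first $\Lambda$ and then $\ell$ tend to infinity, (A.4) bounds the periodic pressure above by the Dirichlet one. It therefore bounds the periodic free energy below. The opposite bounds follow from products of canonical Dirichlet states in boxes separated by corridors of width $\sqrt\ell$. So $f$ and $\mathfrak p$ are the same for both boundary conditions.

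**Lemma A.1.** *In an equilibrium state of density $\rho$, with $\mu\in\partial f(\rho)$, one has $(\bar n,-\bar U)\in\partial\mathfrak p(\mu,0)$ almost surely.*

*Proof.* Let $\sigma$ be an approximating state. Its marginals are translates of each other, so (A.4) gives
$$\Omega(\sigma_B)\le-\mathfrak p(\mu,0)|B|+o(\ell^d).$$
Let $N_B$ and $U_B$ be the particle number and the $u$-energy in a box. Fix $\nu$ and a small $t$, and put $\Delta=\mathfrak p(\mu+\nu,t)-\mathfrak p(\mu,0)$. Let $B'$ be the translate of $B$ by $3\ell$ along an axis, and let
$$\mathcal E=\{\nu N_{B'}-tU_{B'}>\Delta|B|\}.$$

This event depends only on the other tensor factors. Conditioning on it gives $\sigma_B=w\sigma'+(1-w)\sigma''$ with $w=\mathbb P(\mathcal E)$, and
$$w\,\Omega(\sigma')+(1-w)\,\Omega(\sigma'')\le\Omega(\sigma_B)+\beta^{-1}\log2 .$$
The variational principle in $B^+$ yields
$$\Omega(\sigma'')\ge-\mathfrak p(\mu,0)|B|-o(\ell^d),$$
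$$\Omega(\sigma')\ge\sigma'(\nu N_{B^+}-tU_{B^+})-\mathfrak p(\mu+\nu,t)|B|-o(\ell^d).$$
The boundary layers contribute $o(\ell^d)$ by Lemma 2.1(a). Combining these bounds,
$$\mathbb E\big[1_{\mathcal E}(\nu N_B-tU_B-\Delta|B|)\big]\le o(\ell^d).$$

By the mean ergodic theorem, the averages over $B$ and over $B'$ have the same $L^2$ limits $\bar n,\bar U$. Hence $\mathbb E(\nu\bar n-t\bar U-\Delta)_+=0$. Letting $(\nu,t)$ run through a countable dense set proves the lemma. ∎
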